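\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Higher Connectedness of the Moduli Space of Artin-Schreier Curves of Fixed Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
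\maketitle

\begin{abstract}
Let $\AS_g$ be the moduli space of Artin-Schreier curves of genus $g=d(p-1)/2$ in odd characteristic $p$. Dang proved that $\AS_g$ is connected once $d$ is about $p^3/4$. We extend this from $H^0$ to every cohomological degree: the reduced cohomology $\widetilde H^i(\AS_g,\mathbb{Q}_\ell)$ vanishes for $d\ge(4p-3)(i+1)$, and also for $d\ge \frac32pi+O_p(1)$. For $p\ge7$ we construct nonzero classes in a positive degree at most $d/(p-1-\sqrt{2p})+O_p(1)$. The rate at which the connectivity of $\AS_g$ grows with $d$ is thus determined up to a factor that tends to $3/2$ as $p$ grows.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p$ and a prime $\ell\ne p$. The smooth projective curves of genus $g\ge2$ that are $\mathbb{Z}/p$-covers of $\mathbb{P}^1_k$ form a closed subset $\AS_g$ of the coarse moduli space of curves. It is empty unless $g=d(p-1)/2$ for an integer $d$, and we keep this notation throughout. Pries and Zhu \cite{PZ} stratified $\AS_g$ by partitions of $d+2$ and showed that it is reducible in all but a few cases.

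Dang \cite[Theorem 1.1]{Dan1} discovered that $\AS_g$ is nevertheless connected in large genus. He proved this for all $d$ when $p=3$, for $d\ge7$ when $p=5$, and for $d\ge p(p-1)^2/4-2$ when $p>5$. Using Hurwitz trees, he later showed that $\AS_g$ is disconnected when $p\ge5$ and $2\le d\le 2p-4$ \cite[Theorem 1.3]{Dan2}. Dang and Hippold \cite{DH} extended the disconnectedness result to $\mathbb{Z}/p^n$-covers.

These are statements about $H^0$. Our main result is that the many components of $\AS_g$ are glued in a way that also kills the higher cohomology, in a range that is linear in $d$. Here $\widetilde H^i$ denotes reduced \'etale cohomology without supports.

\begin{theorem}\label{main}
Let $i\ge0$. Then $\widetilde H^i(\AS_g,\mathbb{Q}_\ell)=0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $d\ge(4p-3)(i+1)$;
\item $d\ge 2pi+p(3p-5)/2$;
\item $d\ge\frac32pi+C_p$, where the constant $C_p$ does not depend on $i$ or $d$.
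\end{enumerate}
\end{theorem}

For instance, at the genus where \cite{Dan1} first gives connectedness, $\AS_g$ is already acyclic up to degree about $p^2/8$. The next result shows that the range has the correct order of magnitude in both $d$ and $p$.

\begin{theorem}\label{sharp}
Suppose $p\ge7$. There is a constant $C'_p$ such that, for every sufficiently large $d$, we have $H^i(\AS_g,\mathbb{Q}_\ell)\ne0$ for some $i$ with
\[0<i\le\frac{d}{p-1-\sqrt{2p}}+C'_p.\]
\end{theorem}

\begin{remark}
Let $\kappa(d)$ be the least $i$ with $\widetilde H^i(\AS_g,\mathbb{Q}_\ell)\ne0$. For $p\ge7$ the two theorems give
\[\frac2{3p}\le\liminf_{d\to\infty}\frac{\kappa(d)}d\le\limsup_{d\to\infty}\frac{\kappa(d)}d\le\frac1{p-1-\sqrt{2p}}.\]
Proposition \ref{free} suggests that the limit is $1/p$, but we have not been able to prove this. In degree zero our argument is exact: it gives connectedness for $d\ge2p-3$, which is optimal for $p\ge5$ by \cite{Dan2}.
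\end{remark}

To prove Theorem \ref{main}, we replace covers by exact differential forms on the line. Such forms already govern the degenerations of covers in \cite{Dan2}. The spaces of exact forms are cut out by the expected number of equations, so their deep strata contribute to cohomology only in high degree. Placing the poles of two forms side by side gives a product on homology, and commutative algebra then yields homological stability. Finally, the substitution $x\mapsto x^p-sx$ shows that the stable cohomology comes from the space of all rational functions.

The general strategy is borrowed from topology. Segal's theorem on rational functions \cite{Seg} is the model for the statement. The induction on $\Tor$ groups in \S\ref{stability} follows Ellenberg, Venkatesh and Westerland \cite{EVW}, whose work concerns tame covers. Deducing stability from a vanishing line for generators is the method of \cite{GKRW}, and the use of local cohomology goes back to \cite{GLP}. See \cite{Ho} for factorization methods in $\ell$-adic homological stability.

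The paper is arranged as follows. Section \ref{moduli} introduces the spaces of exact forms and states the comparison with $\AS_g$ (Theorem \ref{compare}). Section \ref{algebra} builds a differential graded algebra out of the strata. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{higher}. The proof of the comparison theorem is deferred to Section \ref{technical}.

\section{Moduli of Artin-Schreier curves and of exact forms}\label{moduli}

Cohomology has coefficients in $\Lambda=\mathbb{Q}_\ell$, homology is its dual, and Tate twists are omitted until \S\ref{nonvanishing}. Universal homeomorphisms do not change \'etale sheaves. We therefore pass freely to reduced schemes and to perfections, and in particular we may take $p$-th roots of functions.

\subsection{Artin-Schreier Theory}

Call $f_0\in k(x)$ \emph{reduced} if it is a sum of terms $c(x-a)^{-j}$ with $j>0$ and $p\nmid j$. A $\mathbb{Z}/p$-cover of $\mathbb{P}^1$ unramified at $\infty$ has an equation $y^p-y=f_0$ with $f_0$ reduced. Its \emph{conductor} at a pole of $f_0$ is one more than the order of the pole. The cover has genus $d(p-1)/2$ exactly when its conductors add up to $d+2$ \cite[Lemma 2.6]{PZ}. Note that the conductors are the pole orders of $df_0$.

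\subsection{Exact Forms and Partitions of Integers}

Let $\Pol_N\cong\A^N$ be the space of monic polynomials $Q$ of degree $N$. A form $\omega=P\,dx/Q$ with $\deg P<N$ is the same as a linear functional on $k[x]/(Q)$, namely $\tau(h)=\sum_{a\in k}\operatorname{res}_a(h\omega)$. The form is exact if and only if $\tau$ kills $k[x^p]$. The polynomials $P$ and $Q$ are coprime if and only if the pairing $\tau(hh')$ is nondegenerate.

Let $\overline X_N\subset\A^{2N}$ be the scheme of pairs $(Q,\tau)$ such that $\tau(x^{pj})=0$ for all $j\ge0$. By the Cayley-Hamilton theorem, the $N$ equations with $j<N$ suffice. Let $X_N\subset\overline X_N$ be the open subset where $P$ and $Q$ are coprime. Thus $X_0$ is a point and $X_1$ is empty.

\begin{lemma}\label{factor}
Let $N=\sum N_s$. The pull-back of $X_N$ to the locus of pairwise coprime tuples in $\prod\Pol_{N_s}$, along the \'etale map $(Q_s)\mapsto\prod Q_s$, is the restriction of $\prod X_{N_s}$ to that locus. The same holds for $\overline X_N$.
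\end{lemma}

\begin{proof}
Over any base ring $A$ we have $A[x]/(\prod Q_s)=\prod A[x]/(Q_s)$. The idempotents of this decomposition equal their own $p$-th powers, so they lie in the image of $A[x^p]$. Hence both conditions on $\tau$ can be checked on each factor.
\end{proof}

The \emph{type} of a point of $X_N$ is the partition $E=\{e_1,\dots,e_n\}$ of $N$ given by the multiplicities of the roots of $Q$. No entry is congruent to $1$ modulo $p$. Let $\Gamma_E\subset X_N$ be the stratum of type $E$, and put
\[c(e)=\lfloor(e-1)/p\rfloor,\qquad c(E)=\sum c(e_s).\]
Let $T_e\cong\Gm\times\A^{e-2-c(e)}$ be the fiber of $X_e$ over $x^e$, and let $\Conf_n$ be the space of $n$ distinct ordered points of $\A^1$. Then
\[\widetilde\Gamma_E=\Conf_n\times\prod T_{e_s}\]
is a Galois cover of $\Gamma_E$, up to universal homeomorphism. Its group is the group $\Aut(E)$ of permutations of equal entries. So $\Gamma_E$ is irreducible of dimension $N-c(E)$. We write $\iota_E$ for its inclusion in $X_N$.

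\begin{proposition}\label{local}
\begin{enumerate}[label=(\alph*)]
\item The complex $\iota_E^!\Lambda$ becomes constant on $\widetilde\Gamma_E$.
\item If $E'\ne E$ and $\Gamma_{E'}$ meets the closure of $\Gamma_E$, then $c(E')>c(E)$.
\item The graded space $U_e=H^*(\Gamma_{\{e\}},\iota_{\{e\}}^!\Lambda)$ vanishes in degrees less than $c(e)$, and $U_e^0=\Lambda$ for $2\le e\le p$. Moreover,
\[H^*(\Gamma_E,\iota_E^!\Lambda)=\big(H^*(\Conf_n)\otimes U_{e_1}\otimes\dots\otimes U_{e_n}\big)^{\Aut(E)}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first take $E=\{e\}$. Let $G$ be the variety of triples $(b,c,\varphi)$, where $b\in\A^1$, $c\in\Gm$, and $\varphi=x+\sum\varphi_jx^{j+1}$, the sum being over $1\le j\le e-2$ with $p\nmid e-1-j$. Let $V\subset G\times X_e$ be the open set where $\varphi$ generates $k[x]/(Q)$ and $\varphi'$ is a unit in it. Define $\Psi\colon V\to G\times X_e$ over $G$ by keeping the algebra $k[x]/(Q)$, replacing its generator $x$ by $b+\varphi(x)$, and replacing $\tau$ by $c\tau$.

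The map $\Psi$ preserves types. It is \'etale, since a section of the \'etale map $b+\varphi$ over a divisor extends uniquely over nilpotent thickenings. The set $V$ contains $G\times\{\omega_0\}$, where $\omega_0=dx/x^e$. For $b=0$, the functional obtained from $\omega_0$ sends $x^{e-1}$ to $c$, and sends $x^{e-1-j}$ to
\[c\big((e-1-j)\varphi_j+\text{a polynomial in the $\varphi_{j'}$ with }j'<j\big).\]
So $\Psi$ identifies $G\times\{\omega_0\}$ with the graph of an isomorphism $G\to\A^1\times T_e$. Since $\iota^!$ commutes with smooth base change, restricting to $G\times\{\omega_0\}$ shows that $\iota_{\{e\}}^!\Lambda$ is constant. Lemma \ref{factor} and the K\"unneth formula now give (a) and the last formula of (c).

The same argument shows that the henselizations of $X_N$ at any two closed points of $\Gamma_{E'}$ are isomorphic, compatibly with types. So if the closure of $\Gamma_E$ meets $\Gamma_{E'}$, then it contains $\Gamma_{E'}$. Comparing dimensions gives (b). In particular, strata with $c(E)=0$ are open, and $U_e=H^*(\Gm)$ for $e\le p$.

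Restriction to the zero locus of a function has perverse amplitude $[-1,0]$ \cite[Corollaire 4.1.10]{BBD}. As $X_e$ is cut out by $e$ equations in a smooth variety of dimension $2e$, the complex $\Lambda[e]$ on $X_e$ lies in ${}^pD^{\ge0}$. The stratum $\Gamma_{\{e\}}$ has dimension $e-c(e)$, so $\iota_{\{e\}}^!\Lambda$ lies in degrees at least $c(e)$.
\end{proof}

\subsection{Comparison of the Two Moduli Spaces}

For $n\ge3$, the positions of the poles define a map from $\widetilde\Gamma_E$ to the moduli space $M_{0,n}$ of $n$-pointed rational curves.

\begin{theorem}\label{compare}
Let $N=d+2$. If $X_N$ is connected, then so is $\AS_g$. If $d>2p-2$, then moreover:
\begin{enumerate}[label=(\alph*)]
\item $\dim H^i(\AS_g)\le\dim H^i(X_N)$ for all $i$, with strict inequality for $i=1$.
\item If a class in $H^i(X_N)$ and a nonzero class in $H^i(M_{0,n})$ have the same pull-back to some $\widetilde\Gamma_E$, then $H^i(\AS_g)\ne0$.
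\end{enumerate}
\end{theorem}

\begin{proof}
See \S\ref{technical}.
\end{proof}

\section{The algebra of strata}\label{algebra}

\subsection{A Multiplicative Spectral Sequence}\label{product}

By Proposition \ref{local}, the strata with $c(E)\ge c$ form a closed subset of $X_N$. Filtering by supports in these subsets gives a first quadrant spectral sequence
\begin{equation}\label{ss}
E_1^{c,q}(X_N)=\bigoplus_{c(E)=c}H^{c+q}(\Gamma_E,\iota_E^!\Lambda)\ \Longrightarrow\ H^{c+q}(X_N).
\end{equation}

For $Q\in\Pol_N(k)$, let $X_N(Q)$ be the base change of $X_N$ to the henselization of $\Pol_N$ at $Q$. We use the contraction lemma \cite{Spr}: if $\Gm$ acts linearly on an affine space with positive weights, then the cohomology of an equivariant constructible complex is its stalk at the origin. Apply this to the direct images on $\Pol_N$ of the terms of our filtration, with $\Gm$ scaling the line around a point $b$. We find that $X_N$ and $X_N((x-b)^N)$ have the same spectral sequence. The same applies to a product of such spaces.

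Now take distinct $b_1,\dots,b_r\in k$ and $N=\sum N_s$. By Lemma \ref{factor}, $X_N(\prod(x-b_s)^{N_s})$ is also the corresponding base change of $\prod X_{N_s}$. Restricting to it, and using the K\"unneth formula, we obtain a map of spectral sequences
\[\Delta\colon E_\bullet(X_N)\to E_\bullet(X_{N_1})\otimes\dots\otimes E_\bullet(X_{N_r}).\]
We also write $\Delta$ for the map on abutments.

Let $F=\bigoplus_{N\ge0}E_1(X_N)^\vee$. We call $N$ the \emph{size} of an element and $c+q$ its \emph{degree}, and write $F_j$ for the part of degree $j$. The dual of $\Delta$ for $r=2$ is a product on $F$. The dual of $d_1$ is a derivation that preserves size and lowers degree by one.

\begin{proposition}\label{free}
The algebra $F$ is the free graded-commutative algebra on a bigraded space $L$. Each $L_j$ is finite-dimensional and lies in sizes at most $(j+1)p$. The space $L_0$ has a basis $z_2,\dots,z_p$, where $z_e$ is the class of a point of $\Gamma_{\{e\}}$.
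\end{proposition}

\begin{proof}
By Arnold's theorem \cite{Arn}, in its $\ell$-adic form \cite{Leh}, $H^*(\Conf_n)$ is generated by the Kummer classes $w_{st}$ of the functions $a_s-a_t$. It is the direct sum, over the partitions of $\{1,\dots,n\}$ into blocks $B$, of the spaces $\bigotimes_BH^{|B|-1}(\Conf_B)$.

Write $\Delta$ in terms of Proposition \ref{local}(c). For each distribution of the poles among the $b_s$, it is the identity on the factors $U_e$. It preserves $w_{st}$ if the two poles lie near the same point. Otherwise it kills $w_{st}$, because $a_s-a_t$ is then a unit in a strictly henselian ring. Dually, the product is juxtaposition of blocks. So $F$ is free on
\[L=\bigoplus_{n\ge1}\Big(H_{n-1}(\Conf_n)\otimes\big(\textstyle\bigoplus_eU_e^\vee\big)^{\otimes n}\Big)_{S_n}.\]
An element of $L$ of type $\{e_1,\dots,e_n\}$ has degree $j\ge n-1+\sum c(e_s)$. Its size is $\sum e_s\le p\sum(c(e_s)+1)\le(j+1)p$. The remaining claims follow, as each size contributes a finite-dimensional space.
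\end{proof}

Put $S=F_0=\Lambda[z_2,\dots,z_p]$. The monomial $u=\prod z_{e_s}$ is the class of a point of the open stratum $\Gamma_{\{e_1,\dots,e_n\}}$. If $u$ has size $b$, then multiplication by $u$ on $F$ comes from a map of spectral sequences with abutment
\[u_*\colon H_*(X_N)\to H_*(X_{N+b}).\]
Indeed, one applies $\Delta$ and restricts every factor but the first to a point of an open stratum. We let $u_*$ denote any map obtained in this way.

\subsection{Some Deformation Results}

Since \eqref{ss} lies in the first quadrant, $R:=H_0(F)$ equals $\bigoplus_NH_0(X_N)$. It is a quotient of $S$. For a partition, or the corresponding monomial, put $m(E)=\sum(e_s-1)$. Call $E$ \emph{minimal} if $m(E)\ge p$ and deleting any entry makes $m$ less than $p$.

\begin{lemma}\label{merge}
Let $E=\{e_1,\dots,e_n\}$ be a partition of $N$ with $2\le e_s\le p$. Suppose that $E$ is minimal, or that $E=\{p-1,a,b\}$ with $a+b\le p+1$. Then $p+2\le N\le2p$, and $\prod z_{e_s}=z_pz_{N-p}$ in $R$.
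\end{lemma}

The case $\{p-1,a,b\}$ and the case $n=2$ correspond to deformations of covers constructed in \cite{Dan1}.

\begin{proof}
Suppose $E$ is minimal, and let $m=m(E)$ and $\mu=\min(e_s-1)$. Then $n\ge2$ and $(n-1)\mu\le m-\mu\le p-1$. Hence
\[p+2\le N=m+n\le p+\mu+(n-1)\le p+1+\mu(n-1)\le2p.\]
In the other case these bounds on $N$ are clear.

We will find distinct $a_s$ such that $dx/\prod(x-a_s)^{e_s}$ is exact. The forms $dx/\prod(x-ta_s)^{e_s}$, $t\in\A^1$, then join $\Gamma_E$ to $\Gamma_{\{N\}}$. This suffices, since $\{p,N-p\}$ is itself minimal.

For $E=\{p-1,a,b\}$ we use
\[d\big(x^{-p}(x-a+1)^{1-a}(x+b-1)^{1-b}\big)=\frac{(2-a-b)\,dx}{x^{p-1}(x-a+1)^a(x+b-1)^b}.\]

For $E$ minimal, put $a_n=0$ and write $H=\prod(x-a_s)^{e_s-1}=x^pH_1+H_0$ with $\deg H_0<p$. The condition $\deg H_0\le p-n+1$ consists of $n-2$ homogeneous equations of positive degree in $a_1,\dots,a_{n-1}$. Choose a nonzero solution. By minimality, every root of $H$ has multiplicity less than $p$. So the nonconstant function
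\[f=H_1/H=x^{-p}-x^{-p}H_0/H\]
is not a $p$-th power, and $f'\ne0$. At infinity, $f'=O(x^{-N})$. If $H$ has $n'$ distinct roots, then $f'$ has a denominator of degree at most $m+n'\le N$. This forces $n'=n$, and $f'$ is a constant multiple of $\prod(x-a_s)^{-e_s}$.
\end{proof}

\begin{proposition}\label{ring}
The space $X_N$ is connected for $N\ge2p-1$. Hence the map $R\to\Lambda[t]$ given by $z_e\mapsto t^e$ is bijective in sizes at least $2p-1$. It is surjective in sizes at least $2$.
\end{proposition}

\begin{proof}
Lemma \ref{merge} gives
\[z_pz_az_b=z_{p-1}z_{a+1}z_b=\begin{cases}z_pz_{a+b}&\text{if }a+b\le p,\\ z_pz_{a+1}z_{b-1}&\text{if }a+b=p+1\text{ and }b\ge3.\end{cases}\]
A monomial with $m\ge p$ contains a minimal one, so in $R$ it equals a monomial divisible by $z_p$. This applies to every monomial $u$ of size $N\ge2p-1$, because $m(u)\ge N/2$.

Write $u=z_p^jv$ in $R$, with $j\ge1$ as large as possible, and then with $v$ a monomial having as few factors as possible. Then $m(v)<p$, and any two factors $z_a,z_b$ of $v$ satisfy $a+b\ge p+1$. So $v$ is $1$, or $z_a$ with $2\le a<p$, or $z_az_b$ with $a+b=p+1$. The residue of $N$ modulo $p$ determines the size of $v$. In the last case the second relation above shows that $u$ does not depend on $(a,b)$. Thus all monomials of size $N$ are equal in $R$.
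\end{proof}

\section{Higher connectedness}\label{higher}

\subsection{Stability}\label{stability}

For an $S$-module $M$ graded by size, let $\tp M$ be the largest size in which it is nonzero, with $\tp0=-\infty$. Put $t_s(M)=\tp\Tor^S_s(\Lambda,M)$. The Koszul complex gives
\begin{equation}\label{koszul}
t_s(M)\le\tp M+sp-1\qquad(s\ge2).
\end{equation}

\begin{lemma}\label{module}
Let $M$ be a graded $R$-module that is finite-dimensional in each size and zero in all large sizes. Then
\[\tp M\le\max\{t_0(M)+2p-2,\ t_1(M)+1\}.\]
\end{lemma}

\begin{proof}
Replacing $M$ by its part in sizes at least $n$ changes the $\Tor$ groups only in sizes less than $n+p^2$. Letting $n\to-\infty$, we may assume that $M$ is finite-dimensional. Choose a presentation $P_1\to P_0\to M\to0$ by free $R$-modules, with $P_s$ generated in sizes at most $t_s(M)$.

In sizes above the stated bound, Proposition \ref{ring} shows that $P_0\to P_0\otimes_R\Lambda[t]$ is bijective and that $P_1\to P_1\otimes_R\Lambda[t]$ is surjective. So $M$ agrees with $M\otimes_R\Lambda[t]$ there. The latter is a finite-dimensional graded $\Lambda[t]$-module with relations in sizes at most $t_1(M)$. It is a sum of cyclic modules, so it vanishes in sizes at least $t_1(M)$.
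\end{proof}

Put $\overline F=F[z_2^{-1}]/F$ and $M_j=H_j(\overline F)$. As $\overline F$ is a differential graded $F$-module, $M_j$ is an $R$-module. It is an extension of the kernel of $H_{j-1}(F)\to H_{j-1}(F)[z_2^{-1}]$ by the cokernel of $H_j(F)\to H_j(F)[z_2^{-1}]$. Each $H_j(F)$ is finitely generated over $R$, the ring $R/z_2R$ is finite-dimensional, and $R[z_2^{-1}]=\Lambda[t^{\pm1}]$. Hence Lemma \ref{module} applies to $M_j$. Also $\tp M_0=1$.

\begin{proposition}\label{bounds}
For $i\ge-1$, the number $\tp M_{i+1}$ is at most each of
\[1+(4p-3)(i+1),\qquad 1+2pi+\tfrac12p(3p-5),\qquad 1+\tfrac32pi+C_p,\]
for a suitable constant $C_p\ge2p$.
\end{proposition}

\begin{proof}
By Proposition \ref{free}, $F_j$ is a free $S$-module generated in sizes at most $2pj$. Since $\Lambda\otimes^{L}_SF[z_2^{-1}]=0$, there is a spectral sequence
\[E^2_{s,j}=\Tor_s^S(\Lambda,M_j)\ \Longrightarrow\ H_{s+j-1}(\Lambda\otimes_SF),\]
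whose abutment lies in sizes at most $2p(s+j-1)$.

Put $A_j=1+(4p-3)j$. Let $j\ge1$, and assume that $\tp M_{j'}\le A_{j'}$ for all $j'<j$. For $s=0,1$, no differential leaves $E^r_{s,j}$, and those that arrive come from $E^r_{s+r,j-r+1}$ with $r\ge2$. By \eqref{koszul},
\[t_s(M_j)\le\max\Big\{2p(s+j-1),\ \max_{r\ge2}\big(A_{j-r+1}+(s+r)p-1\big)\Big\}=A_{j-1}+(s+2)p-1.\]
Lemma \ref{module} gives $\tp M_j\le A_{j-1}+\max\{4p-3,3p\}=A_j$. This proves the first bound.

Next, let $\fm=(z_2,\dots,z_p)$. The homology of $\overline F$ is $\fm$-power torsion, and $R\Gamma_\fm$ kills $F[z_2^{-1}]$. Hence $\overline F\simeq R\Gamma_\fm F[1]$. So $M_{i+1}$ is a subquotient of $H^{p-1}_\fm(S)\otimes_SF_{i+p-1}$. The top size of $H^{p-1}_\fm(S)$ is $-(2+\dots+p)$. Therefore
\[\tp M_{i+1}\le2p(i+p-1)-\tfrac12p(p+1)+1,\]
which is the second bound.

Finally, a basis element of $L_1$ has odd degree, so it occurs at most once in a nonzero monomial. For $j\ge2$ we have $(j+1)p\le\frac32pj$. Thus $F_j$ is generated in sizes at most $\frac32pj+\frac12p\dim L_1$. Using this in the preceding paragraph gives the third bound.
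\end{proof}

\begin{corollary}\label{stable}
If $i$ and $d=N-2$ satisfy one of the conditions of Theorem \ref{main}, then $H_i(X_N)\cong H_i(X_{N'})$ for all large $N'$. If $N$ is sufficiently large in terms of $i$, then every map $u_*$ is bijective on $H_i(X_N)$.
\end{corollary}

\begin{proof}
We have $N>\tp M_j$ for all $j\le i+1$. So in size $N$, the map $H_j(F)\to H_j(F)[z_2^{-1}]$ is bijective for $j\le i$ and surjective for $j=i+1$. In all large sizes it is bijective for $j\le i+1$. Every monomial $u$ is invertible in $R[z_2^{-1}]$. Hence, if $u$ has size $b$ and $N+b$ is large, multiplication by $u$ from size $N$ to size $N+b$ is bijective on $H_j(F)$ for $j\le i$ and surjective for $j=i+1$. This property passes from each page of the dual of \eqref{ss} to the next, and then to the abutment.
\end{proof}

\subsection{The Stable Cohomology}

Let $\Rat_N$ be the space of all coprime pairs $(P,Q)$ with $Q\in\Pol_N$ and $\deg P<N$. For $N\ge1$ it has the Betti numbers of $\Gm$. This follows from \cite[Theorem 1.2]{FW}, applied to the monic pair $(Q+P,Q)$, and Poincar\'e duality.

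\begin{proposition}\label{limit}
For each $i$ and all large $N$, the restriction $H^i(\Rat_N)\to H^i(X_N)$ is surjective.
\end{proposition}

\begin{proof}
For $s\in\A^1$, define
\[\theta_s\colon X_N\to X_{pN},\qquad h(x)\,dx\mapsto h(x^p-sx)\,dx.\]
For $s\ne0$ the new form is a multiple of a pull-back of the old one, so it is exact. For $s=0$ it equals $d(xh(x^p))$, which is exact for \emph{every} $h$. Thus $\theta_0$ factors through $\Rat_N$. By homotopy invariance $\theta_0^*=\theta_1^*$, so it is enough to show that $\theta_1^*$ is surjective on $H^i$.

We use induction on $i$. The case $i=0$ is Proposition \ref{ring}. Let $i\ge1$ and let $N$ be large. By induction, the product of two classes on $X_N$ of degrees strictly between $0$ and $i$ is zero.

The map $\theta_1$ sends $X_N(x^N)$ to $X_{pN}(\prod_{b\in\mathbb{F}_p}(x-b)^N)$, which maps to $X_N^p$. Let $\eta$ be the component of this composite at $b=0$. It is an automorphism of $X_N(x^N)$: up to sign, it is inverse to the \'etale change of generator $x\mapsto x^p-x$, as in the proof of Proposition \ref{local}. The other components are translates of $\eta$, and translations act trivially on cohomology. Hence
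\[\theta_1^*=\eta^*\circ(\text{cup product})\circ\Delta,\]
where $\Delta\colon H^*(X_{pN})\to H^*(X_N)^{\otimes p}$ is taken at the points of $\mathbb{F}_p$.

For $\alpha\in H^i(X_{pN})$, write $\Delta\alpha$ as the sum of $p$ terms $1\otimes\dots\otimes\alpha_b\otimes\dots\otimes1$ and of terms with at least two factors of positive degree. The cup product kills the latter. Translation by $1$ fixes $\alpha$ and permutes the factors cyclically, so all the $\alpha_b$ are equal. Therefore $\theta_1^*\alpha=p\,\eta^*\alpha_0$. The map $\alpha\mapsto\alpha_0$ is dual to a map $u_*$, so it is bijective by Corollary \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{ring} and Theorem \ref{compare} show that $\AS_g$ is connected for $d\ge2p-3$. This covers $i=0$. For $i\ge1$, each hypothesis implies $d>2p-2$. Corollary \ref{stable} and Proposition \ref{limit} give $\dim H^i(X_{d+2})\le\dim H^i(\Gm)$. Now apply Theorem \ref{compare}(a).
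\end{proof}

\subsection{Nonvanishing of the Cohomology of $\AS_g$}\label{nonvanishing}

A class in $H^{n-3}(M_{0,n})$ has an iterated residue, defined up to sign, at each zero-dimensional boundary stratum of $\overline M_{0,n}$. Let $D_{st}$ be the boundary divisor where the points $s$ and $t$ meet.

\begin{lemma}\label{extend}
Let $E=\{e_1,\dots,e_n\}$ be a partition of $N$ with $n\ge4$ and $2\le e_s\le p$. Let $\beta\in H^{n-3}(M_{0,n})$ be invariant under $\Aut(E)$. Suppose that its iterated residues vanish at all zero-dimensional strata lying on a divisor $D_{st}$ with $e_s+e_t\ge p+2$. Then the pull-back of $\beta$ to $\widetilde\Gamma_E$ comes from $H^{n-3}(X_N)$.
\end{lemma}

\begin{proof}
We may take $k=\overline{\mathbb{F}}_p$. Let $Z$ be the closure of $\widetilde\Gamma_E$ in $X_N\times\A^n\times\overline M_{0,n}$, where $\A^n$ records the poles $a_s$. It is proper over $X_N$, and the preimage of the open set $\Gamma_E$ is $\widetilde\Gamma_E$. Put $\partial Z=Z\setminus\widetilde\Gamma_E$, and let $W$ be the closure of its image in $\overline M_{0,n}$.

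We claim that each zero-dimensional stratum $w\in W$ lies on some $D_{st}$ with $e_s+e_t\ge p+2$. Choose a point of $\partial Z$ whose image specializes to $w$. Choose a valuation $v_1$ of $k(Z)$ centered at that point, and a refinement $v$ of $v_1$ centered at $w$. The $a_s$ and the coefficients of $P$ are $v_1$-integral, each $P(a_s)$ is a $v_1$-unit, and some difference $a_s-a_t$ has positive $v_1$-value.

Choose $s\ne t$ with $v(a_s-a_t)$ maximal, so that $v_1(a_s-a_t)>0$. Substitute $x=a_s+(a_t-a_s)\xi$. Let $J$ index the poles whose $\xi$-coordinate is $v$-integral. By maximality, these coordinates have distinct residues $b_r$. Since $P(x)/P(a_s)$ reduces to $1$, a constant multiple of $\omega$ reduces to $d\xi/\prod_{r\in J}(\xi-b_r)^{e_r}$. This form is exact, because exactness of $h\,d\xi$ means that the $(p-1)$-st derivative of $h$ vanishes.

The $\xi$-line is a component of the stable curve $w$. As $w$ is singular, $J$ omits some pole, so this component has $|J|+1$ special points. As $w$ is a zero-dimensional stratum, $J=\{s,t\}$ and $w\in D_{st}$. The residue of $d\xi/(\xi^{e_s}(\xi-1)^{e_t})$ at $0$ is $\pm\binom{e_s+e_t-2}{e_s-1}$. It vanishes only if $e_s+e_t\ge p+2$. This proves the claim.

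Let $j\colon M_{0,n}\to\overline M_{0,n}$ be the inclusion. The sheaf $R^bj_*\Lambda$ is the sum of the sheaves $\Lambda(-b)$ on the closed boundary strata of codimension $b$. Since $W$ is proper, $H^a(W,R^bj_*\Lambda)$ has Frobenius weights at most $a+2b$ \cite{Del}. When $a+b=n-3$ and $a>0$, this is less than $2(n-3)$. The class $\beta$ has weight $2(n-3)$, and by the claim its image in $H^0(W,R^{n-3}j_*\Lambda)$ is zero. So $\beta$ vanishes in $H^{n-3}(W,Rj_*\Lambda)$.

Let $j'\colon\widetilde\Gamma_E\to Z$ be the inclusion. It follows that the pull-back of $\beta$ vanishes in $H^{n-3}(\partial Z,Rj'_*\Lambda)$. Hence it lifts to $H^{n-3}(Z,j'_!\Lambda)$. Properness and the trace for $\widetilde\Gamma_E\to\Gamma_E$ map this group to $H^{n-3}(X_N,\iota_{E!}\Lambda)$, and so to $H^{n-3}(X_N)$. By invariance, the resulting class pulls back on $\widetilde\Gamma_E$ to a nonzero multiple of $\beta$.
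\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $I$ be the set of integers in $[(p+3)/2,\,p-2]$. We use partitions with $e_n=2$ and all other entries in $\{3\}\cup I$. For these, $e_s+e_t\ge p+2$ only if both entries lie in $I$.

As a representation of $S_{n-1}$, the space $H_{n-3}(M_{0,n})\cong H_{n-2}(\Conf_{n-1})$ is the multilinear part of the free Lie superalgebra on $n-1$ odd generators \cite{Coh}. The residue at a trivalent tree, rooted at $n$, corresponds up to sign to the bracket described by that tree. So an invariant class $\beta$ is a functional on the part of multidegree $\{e_1,\dots,e_{n-1}\}$ of the free Lie superalgebra on odd generators $\zeta_e$, $e\in\{3\}\cup I$. A nonzero $\beta$ as in Lemma \ref{extend} exists if this part has nonzero image in the quotient $\mathfrak g$ by the relations $[\zeta_e,\zeta_f]=0$ for $e,f\in I$.

Let $\mathfrak a$ be the abelian Lie superalgebra with odd basis $(\zeta_e)_{e\in I}$. Let $V$ be the free module on $\zeta_3$ over its enveloping algebra, which is an exterior algebra. Then $V$ has the basis
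\[\zeta_J=\Big(\prod_{e\in J}\operatorname{ad}\zeta_e\Big)\zeta_3,\qquad J\subset I.\]
The algebra $\mathfrak g$ maps to the semidirect product of $\mathfrak a$ with the free Lie superalgebra on $V$. Hence any multiset of elements $\zeta_J$, not all equal, has a nonzero bracket in $\mathfrak g$. Indeed, the sorted word is a Lyndon word, and one can take its standard bracketing.

Put $r=\sqrt{2p-8}$ and $m=\lfloor r\rfloor$, so that $2\le m\le(p-3)/2$. For $J_0=\{p-m,\dots,p-2\}\subset I$, the element $\zeta_{J_0}$ uses $m$ entries, with average
\[\gamma=p-\frac12-\frac m2-\frac{r^2}{2m}=p-\frac12-r-\frac{(r-m)^2}{2m}>p-1-\sqrt{2p}.\]
Let $J_1=\{5\}$ if $p=7$, and $J_1=\{p-3\}$ otherwise. The entries of $\zeta_\emptyset$ add up to $3$, and those of $\zeta_{J_1}$ add up to $8$ or $p$, which is prime to $3$. So every large $d$ is the sum of the entries of some copies of $\zeta_{J_0}$ and of a positive, bounded number of copies of each of $\zeta_\emptyset$ and $\zeta_{J_1}$. Adding the entry $2$ gives a partition of $d+2$ with $n=d/\gamma+O_p(1)$ entries. Lemma \ref{extend} and Theorem \ref{compare}(b) give $H^{n-3}(\AS_g)\ne0$.
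\end{proof}

\section{Proof of technical results}\label{technical}

It remains to prove Theorem \ref{compare}. The reduced equation of a cover need not stay integral when branch points collide, so we cannot simply use the bijection $f_0\mapsto df_0$. Instead we work with all equations of bounded pole order, and interpolate through $y^p-\lambda y=f$.

\subsection{From Exact Forms to Equations}

Let $B\subset\Pol_N$ be the closed set of polynomials without simple roots. For $Q\in B$, put $V_r(Q)=\{A/Q^r:\deg A<rN\}$. Given $\lambda\in k$, each $f\in V_p(Q)$ can be written uniquely as
\begin{equation}\label{decomp}
f=v^p-\lambda v+f_0,\qquad v\in V_1(Q),\quad f_0\text{ reduced}.
\end{equation}
Let $\cY$ be the set of triples $(Q,f,\lambda)$ such that $f_0$ has a pole of order exactly $e-1$ at each root of $Q$ of multiplicity $e$. Write $\cY_\lambda$ for its fibers over $\A^1$. Thus $\cY_1$ consists of equations $y^p-y=f$ with conductor divisor $Q$.

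Define $\rho\colon k(x)\to k(x)$ by $\rho(\sum_{j=0}^{p-1}h_j^px^j)=h_0$. This map is additive, preserves polynomials, and satisfies $\rho(h^pf)=h\rho(f)$. So it turns a pole of order at most $s$ at a finite point into one of order at most $\lceil s/p\rceil$. Put
\[w=\rho(f),\qquad\omega=df+\lambda\,dw.\]
For $f=A/Q^p$, the function $w$ records the $p$-th roots of the coefficients of $A$ in degrees divisible by $p$, and $df$ records the other coefficients. Hence $(Q,f,\lambda)\mapsto(Q,\omega,w,\lambda)$ is an isomorphism of perfections onto the space where $w\in V_1(Q)$ is arbitrary and $\omega\in V_p(Q)\,dx$ is an arbitrary exact form.

Let $X^+\subset\overline X_N$ be the locally closed set where $Q\in B$ and $P$ does not vanish at any root of $Q$ of multiplicity at least $3$. It contains $X_N$ as an open subset.

\begin{lemma}\label{open}
In the coordinates $(Q,\omega,w,\lambda)$, the set $\cY$ is an open subset of $X^+\times\A^N\times\A^1$, and $\cY_0=X_N\times\A^N$.
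\end{lemma}

\begin{proof}
By \eqref{decomp},
\begin{equation}\label{omega}
\omega=df_0+\lambda\,d\rho(f_0-\lambda v).
\end{equation}
The claim about $\cY_0$ follows. Consider a root of multiplicity $e$ at which $f_0$ has pole order $s$. There $\rho(f_0-\lambda v)$ has pole order at most $\lceil\max(s,e)/p\rceil$. If $s\ge e$, then $\omega$ has pole order $s+1>e$. If $s<e$, we use $\lceil e/p\rceil\le e-1$, which is strict for $e\ge3$. We conclude that $(Q,\omega)\in X^+$ if and only if $s\le e-1$ at every root, with equality when $e\ge3$.

It remains to treat double roots. Consider points of $X^+\times\A^N\times\A^1$ together with a root $a$ of $Q$. Write $Q=(x-a)^2Q_1$ and $q=Q_1(a)$. Let $Z$ be the locus where $q\ne0$ and $f_0$ is regular at $a$. The complement of $\cY$ is the image of $Z$ under a finite map, and $Z$ is closed in $\{q\ne0\}$. So we must show that $q$ has no zero on the closure of $Z$.

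Where $q\ne0$, let $v_2(x-a)^{-2}+v_1(x-a)^{-1}$ be the polar part of $v$ at $a$. Since $p>2$, equation \eqref{decomp} gives
\[A/Q_1^p\equiv v_2^p+v_1^p(x-a)^p\pmod{(x-a)^{p+1}}.\]
So $q^{2p}v_1^p$ and $q^{2p}v_2^p$ extend to regular functions across $q=0$. On $Z$, comparing the leading terms of \eqref{omega} at $a$ gives
\[(P(a)/q)^p=\lambda^{p+1}(a^{p-1}v_1-a^{p-2}v_2).\]
Hence on $Z$ the function $P(a)^{p^2}$ equals $q^{p^2-2p}$ times a function that is regular everywhere. A point of the closure with $q=0$ would have $P(a)=0$ at a root of multiplicity at least $3$. This is excluded in $X^+$.
\end{proof}

\begin{lemma}\label{homotopy}
The restriction $H^*(\cY)\to H^*(\cY_\lambda)$ is an isomorphism for every $\lambda$. In particular, $H^*(X_N)\cong H^*(\cY_1)$.
\end{lemma}

\begin{proof}
Stratify all spaces by the type $E$ of $Q$. By Lemma \ref{factor}, $X^+$ is, \'etale locally along a stratum, a product of spaces $X_e$ with $e\ge3$ and of factors for the double roots. Each of the latter consists of a single stratum. So by Proposition \ref{local}(a), the complex $\iota^!\Lambda$ on a stratum of $X^+$ becomes constant once the roots are ordered.

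By Lemma \ref{open}, both $\cY$ and $\cY_\lambda$ are smooth over $X^+$. So the complexes $\iota^!\Lambda$ on their strata are pulled back from $X^+$. After ordering the roots, the coordinates $(a_s,df_0,v,\lambda)$ identify the stratum of $\cY$ of type $E$ with
\begin{equation}\label{stratum}
\widetilde\Gamma_E\times\A^N\times\A^1.
\end{equation}
Restriction to a value of $\lambda$ is therefore an isomorphism on the cohomology of $\iota^!\Lambda$. Taking $\Aut(E)$-invariants and using induction over the strata proves the lemma.
\end{proof}

\subsection{From Equations to Curves}

Let $\cM$ be the Deligne-Mumford stack of pairs $(C,\sigma)$, where $C$ is a smooth curve of genus $g$ and $\sigma$ is an automorphism with $\sigma^p=1$ whose quotient has genus zero on each geometric fiber. It is finite over the stack of curves, with image $\AS_g$.

We recall some standard facts about such a family (see \cite{BM}). The fixed locus $\Phi$ is a relative Cartier divisor of degree $N=d+2$. In a local coordinate $z$ it is defined by $h=\sigma z-z$, and each $\sigma^jz-z$ with $p\nmid j$ is a unit times $h$. The quotient $\phi\colon C\to\Pi$ is a smooth curve of genus zero, with local coordinate $\prod_j\sigma^jz$, and its formation commutes with base change. The conductor divisor $D=\phi_*\Phi$ satisfies $\phi^*D=p\Phi$, and the different is $(p-1)\Phi$. Therefore
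\begin{equation}\label{canonical}
\phi^*K_\Pi(D)=K_C(\Phi),\qquad K_C(\Phi)|_\Phi\cong\cO_\Phi.
\end{equation}
The second isomorphism is canonical, because $\Phi$ is the pull-back of the diagonal under $(1,\sigma)$.

Let $\cM^\circ\to\cM$ be the complement of $\Phi$ in the universal curve, with tautological point $c$. Let $\cC\to\cM^\circ$ be the torsor, under the affine group, of isomorphisms $x\colon\Pi\to\mathbb{P}^1$ with $x(\phi(c))=\infty$. On $\cC$, the divisor $D$ is given by a monic polynomial $Q$.

\begin{lemma}\label{equations}
There are an affine space bundle $\cC'\to\cC$ and a universal homeomorphism $\cC'\to\cY_1$, both compatible with the maps to $\Pol_N$. Here $\cY_1$ is taken with the coordinates $(Q,f)$.
\end{lemma}

\begin{proof}
Let $\cC'$ parameterize the choices of $y\in H^0(C,\cO(\phi^*D))$ with $\sigma y=y+1$ and $y(c)=0$. Such functions exist locally on $\Pi$. This is clear away from $D$. Near $D$, the function $u=Qz^{p-1}/\prod_{j\ne0}(z-\sigma^jz)$ is regular, and Euler's identity gives $\operatorname{Tr}u=Q$. Since $\operatorname{Tr}=(\sigma-1)^{p-1}$, we may take $y=Q^{-1}(\sigma-1)^{p-2}u$. The local choices form a torsor under $\cO_\Pi(D-\infty)$, which has no $H^1$. So $\cC'\to\cC$ is an affine space bundle.

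Send a point of $\cC'$ to $(Q,y^p-y)$. Objects of $\cC'$ have no nontrivial automorphisms, and by Artin-Schreier theory this map is a bijection onto $\cY_1$ on geometric points. It suffices to check that it is proper.

Let $(Q,f)$ be a point of $\cY_1$ over a complete discrete valuation ring with algebraically closed residue field. Suppose that its generic point comes from $\cC'$. Normalize $\mathbb{P}^1$ in the function field of the generic curve. The result is flat, and away from $Q=0$ it is the \'etale cover $y^p-y=f$. Its special fiber is thus generically reduced, and it has no embedded points, so it is an integral curve of arithmetic genus $g$. The normalization of this fiber also has genus $g$, since its conductors add up to $N$. So the fiber is smooth. Finally, $Qy$ is integral over the affine line, because $(Qy)^p-Q^{p-1}(Qy)=A$. This extends the point of $\cC'$, as required.
\end{proof}

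Call a morphism \emph{split} if pull-back on cohomology has a left inverse that is compatible with all base changes on the target. Affine space bundles are split. So are finite flat morphisms of constant positive degree, by the trace. A composite of split morphisms is split, and if $\pi\circ\pi'$ is split, then so is $\pi$.

\begin{lemma}\label{split}
The morphism $\cC\to\cM$ is split, and $H^1(\cM)\to H^1(\cC)$ is not surjective.
\end{lemma}

\begin{proof}
Since $H^1(C,K_C^2(\Phi))=0$, the sections of $K_C(\Phi)^{\otimes2}$ that restrict to $1$ on $\Phi$ form an affine space bundle over $\cM$. The zero scheme of the universal section is finite and flat of positive degree over this bundle, and it avoids $\Phi$. So $\cM^\circ\to\cM$ is split.

On $\cM^\circ$, let $\psi$ be the cotangent line of $\Pi$ at $\infty=\phi(c)$. Write $K_\Pi(D)=\cO((N-2)\infty)\otimes\mathcal N$, with $\mathcal N$ pulled back from $\cM^\circ$. Restricting to $\infty$ gives $\mathcal N=\psi^{N-1}$. By \eqref{canonical}, $\mathcal N$ becomes trivial on $\Phi$. Taking norms shows that $\psi^{N(N-1)}$ is trivial.

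So the $\Gm$-torsor $\mathcal T$ associated with $\psi$ carries a unit $u$ that is homogeneous of nonzero degree. The locus $u=1$ is finite and flat over $\cM^\circ$, and $\cC\to\mathcal T$ is an affine line bundle. Hence $\cC\to\cM^\circ$ is split. The Kummer class of $u$ is nonzero on the fibers of this map, so it does not come from $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Lemmas \ref{homotopy} and \ref{equations} give $H^*(\cC)\cong H^*(X_N)$. As $\cC$ surjects onto $\AS_g$, the statement on connectedness follows.

Suppose $d>2p-2$, that is, $g>(p-1)^2$. By the Castelnuovo-Severi inequality, the function field of a curve of genus $g$ has at most one rational subfield of index $p$. So the geometric fibers of $\cM\to\AS_g$ are the orbits of $\mathbb{F}_p^\times$, acting by $\sigma\mapsto\sigma^j$. The coarse space of the quotient is then finite and bijective over $\AS_g$, and
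\[H^*(\AS_g)=H^*(\cM)^{\mathbb{F}_p^\times}.\]
Part (a) now follows from Lemma \ref{split}.

For (b), let $\alpha\in H^i(X_N)$ and $\beta\in H^i(M_{0,n})$ be the given classes, and view $\alpha$ in $H^i(\cC)$. Let $\widetilde\cM_E$ and $\widetilde\cC_E$ be the strata of type $E$ with ordered branch points. By \eqref{stratum}, the classes $\alpha$ and $\beta$ have the same pull-back to $\widetilde\cC_E$. This pull-back is nonzero, because $H^*(M_{0,n})\to H^*(\Conf_n)$ is injective by Arnold's description of these rings.

Apply to $\alpha$ the left inverse from Lemma \ref{split}. By compatibility with base change, we get a class on $\cM$ whose pull-back to $\widetilde\cM_E$ is that of $\beta$. Averaging over $\mathbb{F}_p^\times$ preserves this property. So $H^i(\AS_g)\ne0$.
\end{proof}

\end{document}
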